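\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{mainlemma}{Main Lemma}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\ap}{\mathsf{AP}}
\newcommand{\ar}{\mathsf{AR}}
\newcommand{\upm}{\mathsf{UP}}
\newcommand{\bupp}{\mathsf{BUPP}}
\newcommand{\bmumd}{\mathsf{BMUMD}}
\newcommand{\tri}{\textsc{Tri}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\CC}{\mathcal{C}^*}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\overline{F}}
\newcommand{\GG}{\overline{G}}
\newcommand{\DD}{\overline{D}}
\newcommand{\PP}{\overline{P}}
\newcommand{\qq}{\overline{q}}
\newcommand{\ww}{\overline{w}}
\newcommand{\tr}{\widetilde{r}}
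\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newcommand{\framed}[1]{\par\medskip\noindent\fbox{\begin{minipage}{0.98\textwidth}#1\end{minipage}}\par\medskip}

\title{Anonymous Prices and Reserves for Quasi-Regular Buyers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{single-item} setting, Jin, Lu, Qi, Tang and Xiao showed that the worst-case ratio of Myerson Auction to anonymous pricing is $\CC \approx 2.62$ for regular buyers. We prove that the same tight ratio holds for all \emph{quasi-regular} buyers. This confirms a conjecture of Feng and Jin, whose upper bound was $3.61$.

For the second-price auction with an anonymous reserve, we prove a ratio below $2.278$. Even for regular buyers, the best known upper bound was $2.62$; the known lower bound is $2.15$.

In the \emph{unit-demand single-buyer} setting, we show that a uniform price is a $2.946$-approximation to the optimal randomized mechanism, improving on $5.24$. We also show that this last ratio is strictly larger than $\CC$.
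\end{abstract}

\section{Introduction}
\label{sec:intro}

A seller with one item faces $n$ buyers, whose values are drawn independently from known distributions $\{F_i\}_{i=1}^n$. Revenue is maximized by \emph{Myerson Auction}~\cite{M81}, which treats each buyer according to his own distribution. A seller who treats all buyers alike has two standard options. She can post an \emph{anonymous price}, or she can run a second-price auction with an \emph{anonymous reserve}. A similar choice arises when $n$ items are offered to one unit-demand buyer: the optimal mechanism is a menu of lotteries, and the simplest one is a \emph{uniform price}.

How much revenue is lost by choosing the simple mechanism? For arbitrary distributions the loss can be a factor of $n$~\cite{AHNPY19}. For regular distributions, Jin, Lu, Qi, Tang and Xiao~\cite{JLQTX19} proved that the tight ratio of anonymous pricing is
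\[
\CC \eqdef 2 + \int_1^\infty \big(1 - e^{-\Q(t)}\big)\,dt \approx 2.6202,
\qquad\text{where}\qquad
\Q(p) \eqdef \ln\frac{p^2}{p^2-1} - \frac12\sum_{k=1}^\infty \frac{p^{-2k}}{k^2}.
\]

Regularity is a fragile assumption: the maximum of two independent regular values need not be regular. The larger family of \emph{quasi-regular} distributions~\cite{HR14,FJ24} asks only that $p\,(1-F(p))/F(p)$ be non-increasing. It is closed under order statistics, and it allows many atoms and non-monotone virtual values. Feng and Jin~\cite{FJ24} bounded the ratio for this family by $1/0.2770 \approx 3.61$ and conjectured that the truth is $\CC$. Our first result proves their conjecture.

\framed{\begin{theorem}
\label{thm:ap}
For one item and any number of buyers with independent quasi-regular values, the worst-case ratio of Myerson Auction to anonymous pricing is exactly $\CC \approx 2.6202$.
\end{theorem}}

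The corresponding question for anonymous reserve goes back to Hartline and Roughgarden~\cite{HR09}. For regular buyers the ratio was known to lie between $2.15$~\cite{JLTX20} and $\CC$~\cite{JLQTX19}. That upper bound is inherited from anonymous pricing, so it gives the auction no credit for the second-highest bid. We close about three quarters of this gap, again under the weaker assumption.

\framed{\begin{theorem}
\label{thm:ar}
For one item and any number of buyers with independent quasi-regular values, the ratio of Myerson Auction to the second-price auction with the best anonymous reserve is less than $2.278$.
\end{theorem}}

For a unit-demand buyer with regular values, it was shown in~\cite{JLQTX19} that uniform pricing has ratio $\CC$ against item pricing, and ratio between $\CC$ and $2\CC \approx 5.24$ against lotteries. We improve both ends of the latter range. Below, $\zeta$ is the Riemann zeta function.

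\framed{\begin{theorem}
\label{thm:ud}
Consider a unit-demand buyer with independent quasi-regular values.
\begin{enumerate}
\item The worst-case ratio of optimal item pricing to uniform pricing is exactly $\CC$.
\item The ratio of the optimal randomized mechanism to uniform pricing is at most $1 + \zeta(2) + \frac14\zeta(3) < 2.946$.
\item The worst case of the latter ratio is strictly greater than $\CC$, even for regular values.
\end{enumerate}
\end{theorem}}

We do not determine the exact ratios in Theorem~\ref{thm:ar} and Theorem~\ref{thm:ud}.2; both remain open.

\subsection{Our Techniques}

The proof in~\cite{JLQTX19} deforms a given instance into the worst-case instance by many small steps, each of which must keep the revenue curves concave. Quasi-regular buyers have no concavity to preserve. We instead compare the two instances directly, which also gives a much shorter proof in the regular case. There are three ingredients.

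The first is a \emph{peeling} step. When anonymous pricing earns $1$, the known worst-case instance contains one buyer who pays a unit of revenue at an infinite price. Collecting a unit of revenue into such a buyer is an idea from~\cite{AHNPY19,JLQTX19}. We carry it out by an explicit formula that removes a share $g_i$ from each buyer, with $\sum_i g_i = 1$. The formula controls the second-highest value as well as the highest, which is what makes it useful for auctions.

The second is a \emph{majorization} argument. Alaei et al.~\cite{AHNPY19} replace each buyer by one inscribed triangular distribution. This preserves their ex-ante benchmark but not the revenue of Myerson Auction. We apply their replacement separately at every threshold $t$, to a tail integral of the logarithm of the virtual value CDF. That quantity is additive over buyers, and it obeys a bound given by the same worst-case instance for every $t$. Concavity of $z \mapsto 1 - e^{-z}$ then yields Theorem~\ref{thm:ap}.

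The third is an inequality of independent interest: for quasi-regular buyers, \emph{the optimal revenue is at most the geometric expectation of the highest value}. Applied after peeling, it turns the anonymous reserve problem into a linear program, for which we give an explicit dual solution.

\subsection{Related Works}

For regular buyers, Hartline and Roughgarden~\cite{HR09} placed the ratio of anonymous reserve in $[2,4]$. Alaei et al.~\cite{AHNPY19} obtained the upper bound $e$, already for anonymous pricing. Jin, Lu, Tang and Xiao~\cite{JLTX20} introduced the constant $\CC$ as the tight gap between sequential and anonymous pricing, and we use their lower-bound instance.

Quasi-regularity first appeared in~\cite{HR14} as the inscribed triangle property. Feng and Jin~\cite{FJ24} named it, studied it systematically, and extended the sequential pricing result of~\cite{JLTX20} to it. Jin and Li~\cite{JL26} obtained a ratio of about $2.47$ for quasi-regular buyers under a large-market assumption, namely that every buyer's revenue is negligible. Geometric expectation was used to bound revenue from \emph{below} by Tamuz~\cite{T12} and by Sivan, Syrgkanis and Tamuz~\cite{SST12}. Our inequality goes in the other direction.

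For a unit-demand buyer we use the copying technique of~\cite{CHK07} and the lottery benchmark of~\cite{CMS15,CDW16}. That benchmark is at most the revenue of Myerson Auction plus that of the second-price auction. Together with the gap $\pi^2/6$ between anonymous reserve and anonymous pricing~\cite{JLTX20}, this already lowers $5.24$ to $\CC + \pi^2/6 \approx 4.27$ for regular values. Jin and Lu~\cite{JL24} proved that \emph{item-specific} prices give a $3$-approximation to the benchmark for arbitrary distributions. Theorem~\ref{thm:ud} shows that, under quasi-regularity, a single price does better than $3$.

\section{Notations and Preliminaries}
\label{sec:prelim}

\subsection{CDF and Quasi-Regularity}

The values $b_1,\dots,b_n \ge 0$ are independent. As in~\cite{JLQTX19}, value CDFs are left-continuous. For $p > 0$, let
\[
F_i(p) \eqdef \Pr\{b_i < p\}, \qquad q_i(p) \eqdef 1 - F_i(p), \qquad w_i(p) \eqdef \frac{p\,q_i(p)}{F_i(p)} \in [0,\infty].
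\]
We call $w_i$ the \emph{weight} of buyer $i$, so that $F_i(p) = p/(p + w_i(p))$. We write $z_+ = \max\{z,0\}$.

\begin{definition}[\cite{HR14,FJ24}]
The distribution $F_i$ is quasi-regular if $w_i$ is non-increasing.
\end{definition}

Every regular distribution is quasi-regular~\cite{FJ24}. The \emph{triangular distribution} $\tri(v,w)$ has weight $w$ on $(0,v]$ and weight $0$ above $v$. It is regular. Quasi-regularity says that $F_i$ stochastically dominates $\tri(v,w_i(v))$ for every $v$.

\subsection{Mechanisms and Virtual Values}

Let $b_{(1)} \ge b_{(2)}$ be the two highest values, with $b_{(2)} = 0$ if $n = 1$. Let $P_k(p) \eqdef \Pr\{b_{(k)} \ge p\}$. An anonymous price $p$ and an anonymous reserve $p$ earn, respectively,
\[
\ap(p) = p\,P_1(p), \qquad\qquad \ar(p) = p\,P_1(p) + \int_p^\infty P_2(t)\,dt.
\]
Their suprema over $p$ are denoted by $\ap \le \ar$. We always assume $0 < \ap < \infty$, and then $\ar$ is finite as well.

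To describe the optimal revenue $\opt$, define
\[
G_i(t) \eqdef \sup_{p > 0}\ (p - t)\,q_i(p) \qquad \forall t \ge 0.
\]
This function is non-negative and convex, with slopes in $[-1,0]$. Hence $D_i \eqdef 1 + \partial_+ G_i$ is the right-continuous CDF of a random variable $\varphi_i \ge 0$, and
\begin{equation}
\label{eq:G}
G_i(t) = \eta_i + \int_t^\infty \big(1 - D_i(z)\big)\,dz = \eta_i + \E(\varphi_i - t)_+, \qquad\text{where } \eta_i \eqdef \lim_{t\to\infty} G_i(t).
\end{equation}
Since $G_i$ is the conjugate of the ironed revenue-quantile curve, $\varphi_i$ is distributed as the positive part of the ironed virtual value. We take the $\varphi_i$ to be independent. Only prices $p \ge t$ matter in $G_i(t)$, so $G_i(t) - G_i(t') \le (t'-t)\,q_i(t)$ for $t' > t$. It follows that $D_i \ge F_i$. For a quasi-regular buyer, $\eta_i = \lim_{p\to\infty} p\,q_i(p) = \lim_{p\to\infty} w_i(p)$.

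\begin{fact}[{\cite{M81}; see \cite[Fact~1]{JLQTX19} for the terms $\eta_i$}]
\label{fact:myerson}
$\opt = \sum_i \eta_i + \E[\max_i \varphi_i]$.
\end{fact}

For $x \ge 0$, let $\opt_x \eqdef \sum_i \eta_i + \E\max\{x,\varphi_1,\dots,\varphi_n\}$. Then $\opt \le \opt_x$. We use the following standard convex-order comparison.

\begin{lemma}
\label{lem:replace}
Let $Z_1,\dots,Z_n$ be independent and non-negative, and suppose that $G_i(t) \le g_i + \E(Z_i - t)_+$ for all $i$ and all $t \ge x$. Then $\opt_x \le \sum_i g_i + \E\max\{x,Z_1,\dots,Z_n\}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:G}, $\eta_i + \E\max\{t,\varphi_i\} \le g_i + \E\max\{t,Z_i\}$ for all $t \ge x$. Replace $(\eta_i,\varphi_i)$ by $(g_i,Z_i)$ for one index at a time, conditioning on the maximum $t$ of $x$ and the other $n-1$ variables.
\end{proof}

\subsection{Lower-Bound Instance}
\label{subsec:lower}

Let $\R(p) \eqdef p\ln\frac{p^2}{p^2-1}$ for $p > 1$. The following properties are known~\cite{JLTX20,JLQTX19}; see Appendix~\ref{app:facts} for a proof.

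\begin{fact}
\label{fact:RQ}
Both $\R$ and $\Q$ decrease from $\infty$ to $0$ on $(1,\infty)$. Moreover, $\R'(p) = p\,\Q'(p)$, $|\R'(p)| \le (p-1)^{-2}$, and $\int_1^\infty \Q < \infty$.
\end{fact}

\begin{example}[after~\cite{JLTX20}]
\label{ex:lower}
Given $N \ge 2$, let $v_j = 1 + (N^2 + 1 - j)/N$ and $\omega_j = \R(v_j) - \R(v_{j-1})$ for $j \in [N^2]$, with $\R(v_0) = 0$. Take $F_j = \tri(v_j,\omega_j)$ for $j \in [N^2]$, and one more buyer with $F_0(p) = \frac{p}{p+1}$.
\end{example}

For $p > 1$ we have $\prod_{j \ge 0} F_j(p) \ge \frac{p}{p+1}\,e^{-\R(p)/p} = 1 - \frac1p$, so $\ap \le 1$. Let $B$ be the largest $v_j$, $j \ge 1$, with $b_j = v_j$, and let $B = 0$ if there is none. Since $G_0 \equiv 1$ and $G_j(t) = (v_j - t)_+\Pr\{b_j = v_j\}$, we have $\opt = 1 + \E[B]$. For every $t > 1$, as $N \to \infty$,
\[
\Pr\{B \le t\} = \prod_{j \ge 1:\ v_j > t}\Big(1 + \frac{\omega_j}{v_j}\Big)^{-1} \longrightarrow \exp\Big(-\int_t^\infty \frac{|\R'(p)|}{p}\,dp\Big) = e^{-\Q(t)}.
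\]
In particular $\Pr\{B \le 1\} \to 0$, and Fatou's lemma gives
\begin{equation}
\label{eq:lower}
\liminf_{N\to\infty}\ \big(1 + \E[B]\big) \ge \CC.
\end{equation}
This is the lower-bound part of Theorem~\ref{thm:ap}.

\section{Proof Overview: Reductions and Optimizations}
\label{sec:overview}

All our upper bounds start from the following reduction, which is proved in Section~\ref{sec:reduction}. An overlined symbol refers to the \emph{residual instance} $\{\FF_i\}_{i=1}^n$. We call a price $p$ \emph{active} if $\PP_1(p) > 0$.

\framed{\begin{mainlemma}[Peeling]
\label{main:peel}
Let $\{F_i\}_{i=1}^n$ be quasi-regular with $\ap \le 1$. There are shares $g_i \ge 0$ with $\sum_i g_i = 1$, and quasi-regular CDFs $\FF_i \ge F_i$, such that for all $i \in [n]$,
\begin{enumerate}
\item $G_i(t) \le g_i + \GG_i(t)$ for all $t \ge \frac12$, and $\lim_{p\to\infty} p\,\qq_i(p) = 0$;
\item $F_i(p) \le \big(\frac{p}{p+1}\big)^{g_i}\,\FF_i(p)$ for all active $p \ge \frac23$;
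\item $\qq_i(p) \le (1 - g_i)\,q_i(p)$ for all $p \ge \frac23$.
\end{enumerate}
\end{mainlemma}}

By the first property, $\overline{\eta}_i = 0$ for all $i$, and Lemma~\ref{lem:replace} gives
\begin{equation}
\label{eq:peeled}
\opt \le 1 + \overline{\opt}_x \qquad \forall x \ge \tfrac12.
\end{equation}
Multiplying the second property over all buyers gives
\begin{equation}
\label{eq:product}
1 - P_1(p) \le \frac{p}{p+1}\big(1 - \PP_1(p)\big) \qquad \text{for all active } p \ge \tfrac23.
\end{equation}
Since $P_1(p) \le 1/p$, it follows that $\prod_i (1 + \ww_i(p)/p) \le \frac{p^2}{p^2-1}$ for all active $p > 1$. This bound is trivial for inactive $p$. As in~\cite{AHNPY19,JLQTX19}, we relax it using $1 + w \le (1 + w/p)^p$:
\begin{equation}
\label{eq:budget}
\sum_{i=1}^n \ln\big(1 + \ww_i(p)\big) \le \R(p) \qquad \forall p > 1.
\end{equation}

Now let $\Lambda(t) \eqdef -\sum_i \ln\DD_i(t)$ for $t > 1$. Section~\ref{sec:optimization} derives the next statement from~\eqref{eq:budget}.

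\framed{\begin{mainlemma}[Majorization]
\label{main:major}
For every bounded, non-negative and non-decreasing function $a$ on $(1,\infty)$,
\[
\int_1^\infty a(t)\,\Lambda(t)\,dt \le \int_1^\infty a(t)\,\Q(t)\,dt.
\]
\end{mainlemma}}

\begin{proof}[Proof of Theorem~\ref{thm:ap}]
Scale the values so that $\ap = 1$. By~\eqref{eq:peeled} with $x = 1$ and the concavity of $z \mapsto 1 - e^{-z}$,
\[
\opt \le 2 + \int_1^\infty \big(1 - e^{-\Lambda}\big)
\le 2 + \int_1^\infty \big(1 - e^{-\Q}\big) + \int_1^\infty e^{-\Q}\,(\Lambda - \Q).
\]
The last integral is at most $0$, by Main Lemma~\ref{main:major} with $a = e^{-\Q}$. Hence $\opt \le \CC$, which matches~\eqref{eq:lower}.
\end{proof}

\section{Main Proof: Reduction Part}
\label{sec:reduction}

This section proves Main Lemma~\ref{main:peel}.

\subsection{Choosing the Shares}

\begin{lemma}
\label{lem:shares}
There are $g_i \ge 0$ with $\sum_i g_i = 1$ such that, at every price $p$, either $w_i(p) \ge g_i$ for all $i$, or $w_i(p) \le g_i$ for all $i$.
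\end{lemma}

\begin{proof}
If $\sum_i w_i(p) \le 1$ for all $p$, choose any $g_i \ge w_i(0^+)$ with sum $1$. Otherwise, let $\theta \in (0,\infty]$ be the supremum of the prices with $\sum_i w_i(p) > 1$. Then $\sum_i w_i(\theta^+) \le 1 \le \sum_i w_i(\theta^-)$, where we read $w_i(\theta^+)$ as $0$ if $\theta = \infty$. Choose $g_i \in [w_i(\theta^+), w_i(\theta^-)]$ with sum $1$. The weights are non-increasing and left-continuous, so the first alternative holds for $p \le \theta$ and the second for $p > \theta$.
\end{proof}

\subsection{The Residual Instance}

Let $r_i(v) \eqdef v\,q_i(v)$, so that $w_i(v) = r_i(v)/(1 - r_i(v)/v)$. We lower this revenue by slightly more than the share, and take the smallest quasi-regular distribution that earns what is left:
\[
\tr_i(v) \eqdef \Big(r_i(v) - g_i\big(1 + \tfrac{1}{2v}\big)\Big)_+, \qquad
\ww_i(p) \eqdef \sup_{v \ge p}\ \frac{\tr_i(v)}{1 - \tr_i(v)/v}, \qquad
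\FF_i(p) \eqdef \frac{p}{p + \ww_i(p)}.
\]
The function $\ww_i$ is non-increasing and left-continuous. Also $\ww_i \le w_i$, because $w_i$ is non-increasing. So $\FF_i$ is a quasi-regular CDF with $\FF_i \ge F_i$, and it satisfies $v\,\qq_i(v) \ge \tr_i(v)$.

Fix a buyer $i$ and a price $v$ with $\tr_i(v) > 0$. Abbreviate
\[
g = g_i, \qquad s = 1 - g, \qquad z = 1/v, \qquad r = r_i(v), \qquad \tr = \tr_i(v) = r - g\,(1 + z/2).
\]
Since $w_i(v) \ge r > g$, Lemma~\ref{lem:shares} gives $w_j(v) \ge g_j$ for all $j$. Thus $\prod_{j \ne i} F_j(v) \le 1/(1+sz)$, and
\[
1 \ge \ap(v) \ge \frac1z\Big(1 - \frac{1 - zr}{1 + sz}\Big) = \frac{s + r}{1 + sz}.
\]
Together with $r \le \ap(v)$, this shows that
\begin{equation}
\label{eq:small}
r \le 1, \qquad\qquad r \le 1 - s + sz, \qquad\qquad \tr \le r - g \le sz.
\end{equation}

\paragraph{Proof of Main Lemma~\ref{main:peel}.1.}
For any $v > t \ge \frac12$,
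\[
(v - t)\,q_i(v) = \Big(1 - \frac tv\Big) r_i(v)
\le \Big(1 - \frac tv\Big)\tr_i(v) + g_i\Big(1 - \frac1{2v}\Big)\Big(1 + \frac1{2v}\Big)
\le \GG_i(t) + g_i.
\]
By~\eqref{eq:small}, $\tr_i(v) \le 1/v$ for all $v$. So $p\,\qq_i(p) \le \ww_i(p) \le p/(p^2-1)$ for $p > 1$, which tends to $0$. \qed

\subsection{Comparing the Sale Probabilities}

Fix $p \ge \frac23$ and let $y = 1/p \le \frac32$.

\paragraph{Case I (when $\tr_i(v) = 0$ for all $v \ge p$).}
Here $\FF_i(p) = 1$, so the third property is trivial. If $p$ is active, then $\tr_j(v) > 0$ for some $j$ and some $v \ge p$, and therefore $w_j(p) > g_j$. Lemma~\ref{lem:shares} gives $w_i(p) \ge g_i$. Hence $F_i(p) \le (1 + g_i y)^{-1} \le (1+y)^{-g_i}$, which is the second property.

\paragraph{Case II (when $\tr_i(v) > 0$ for some $v \ge p$).}
Consider any such $v$, with the abbreviations above, and let $d = y - z \ge 0$. A triangular distribution with top value $v$ that earns $\rho$ at price $v$ sells at price $p$ with probability
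\[
\psi(\rho) \eqdef \frac{y\rho}{1 + d\rho} = 1 - \frac{1 - z\rho}{1 + d\rho}.
\]
Quasi-regularity gives $q_i(p) \ge \psi(r)$. By construction, $\qq_i(p)$ is the supremum of $\psi(\tr)$ over all such $v$. So the second and third properties follow once we prove, respectively,
\begin{equation}
\label{eq:psi}
(1+y)^{g}\,\big(1 - \psi(r)\big) \le 1 - \psi(\tr) \qquad\text{and}\qquad \psi(\tr) \le s\,\psi(r).
\end{equation}

The first inequality is trivial if $zr = 1$. Otherwise, by~\eqref{eq:small},
\[
0 < (1 - zr)(1 + d\tr) \le (1 - z\tr)(1 + d\tr) \le 1 + (y - 2z)\,\tr \le 1 + sz\,(y - 2z)_+ \le 1 + sy^2/8.
\]
Therefore
\[
\frac{1 - \psi(\tr)}{1 - \psi(r)} = 1 + \frac{y\,(r - \tr)}{(1 - zr)(1 + d\tr)} \ge 1 + \frac{gy}{1 + sy^2/8} \ge (1+y)^g,
\]
where the last step is Fact~\ref{fact:power} in Appendix~\ref{app:facts}.

After clearing denominators, the second inequality in~\eqref{eq:psi} reads $\tr - sr + g\,d\,r\tr \le 0$. Its left-hand side equals $g\,(r + d\,r\tr - 1 - z/2)$. By~\eqref{eq:small} and $d \le \frac32 - z$,
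\[
r + d\,r\tr \le 1 - s + sz + \Big(\frac32 - z\Big)sz = 1 + s\Big(\frac z2 - (1-z)^2\Big) \le 1 + \frac z2.
\]
This proves~\eqref{eq:psi}, and with it Main Lemma~\ref{main:peel}. \qed

\section{Main Proof: Optimization Part}
\label{sec:optimization}

This section proves Main Lemma~\ref{main:major}. Each non-empty set $\{t : a(t) > c\}$ is a half-line. By integrating over $c > 0$, it suffices to show that
\begin{equation}
\label{eq:tails}
\int_t^\infty \Lambda \le \int_t^\infty \Q \qquad \forall t \ge 1.
\end{equation}
We fix $t \ge 1$ for the rest of the section.

\subsection{One Triangle per Buyer}

By~\eqref{eq:G}, a buyer with $\GG_i(t) = 0$ contributes nothing to the left-hand side of~\eqref{eq:tails}. The other buyers are handled as follows.

\begin{lemma}
\label{lem:triangle}
If $\GG_i(t) > 0$, then there is a price $v_i > t$ such that
\[
\int_t^\infty -\ln\DD_i(z)\,dz \le (v_i - t)\ln\Big(1 + \frac{\ww_i(v_i)}{v_i}\Big).
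\]
\end{lemma}

\begin{proof}
The function $(p-t)\,\qq_i(p)$ is upper semicontinuous on $[t,\infty)$ and tends to $0$ at infinity. So it attains its supremum $\GG_i(t)$ at some $v_i > t$. Let $q = \qq_i(v_i) > 0$. By~\eqref{eq:budget}, $q < 1$.

We have $\GG_i(z) \ge (v_i - z)\,q$ for all $z$, with equality at $z = t$. Hence $1 - \DD_i(z) \le 1 - \DD_i(t) \le q$ for all $z \ge t$. By convexity, $-\ln(1-u) \le -\frac uq\ln(1-q)$ for $u \in [0,q]$. Thus
\[
\int_t^\infty -\ln\DD_i(z)\,dz \le -\frac{\ln(1-q)}{q}\int_t^\infty \big(1 - \DD_i(z)\big)\,dz = -\frac{\ln(1-q)}{q}\,\GG_i(t) = -(v_i - t)\ln\FF_i(v_i),
\]
as claimed.
\end{proof}

\subsection{Charging the Triangles}

The next lemma charges a triangle to the part of the budget~\eqref{eq:budget} that it uses. The pointwise inequality in its proof, for $t = 1$, also appears in~\cite[Appendix~B]{JLQTX19}.

\begin{lemma}
\label{lem:charge}
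Let $v > t$, $w \ge 0$ and $L = \ln(1+w)$. If $L \le X \le \R(v)$, then
\[
(v - t)\ln\Big(1 + \frac wv\Big) \le \int_{X-L}^{X}\Big(1 - \frac{t}{\R^{-1}(x)}\Big)\,dx.
\]
\end{lemma}

\begin{proof}
We have $\ln(1 + w/v) = \int_0^L \frac{e^\xi}{v - 1 + e^\xi}\,d\xi$. So it suffices to show, for $\xi \in (0,L)$ and $u = \R^{-1}(X - \xi) \ge v$, that
\[
\frac{(v-t)\,e^\xi}{v - 1 + e^\xi} \le 1 - \frac tu.
\]
Both sides are affine in $t \in [1,v]$, and the inequality is clear at $t = v$. At $t = 1$, taking reciprocals turns it into $1 - e^{-\xi} \le \frac1{v-1} - \frac1{u-1}$. By Fact~\ref{fact:RQ},
\[
1 - e^{-\xi} \le \xi \le \R(v) - \R(u) \le \int_v^u \frac{dp}{(p-1)^2} = \frac1{v-1} - \frac1{u-1}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Main Lemma~\ref{main:major}]
Order the buyers with $\GG_i(t) > 0$ so that $v_1 \ge \dots \ge v_m > t$. Let $X_k = \sum_{i \le k}\ln(1 + \ww_i(v_i))$. For $i \le k$, quasi-regularity gives $\ww_i(v_i) \le \ww_i(v_k)$. So~\eqref{eq:budget} gives $X_k \le \R(v_k) \le \R(t)$, where $\R(1) = \infty$. Apply Lemmas~\ref{lem:triangle} and~\ref{lem:charge} to buyer $k$ with $X = X_k$. The resulting intervals $[X_{k-1},X_k]$ do not overlap, and the integrand is non-negative on $(0,\R(t))$. Hence
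\[
\int_t^\infty \Lambda \le \int_0^{\R(t)}\Big(1 - \frac{t}{\R^{-1}(x)}\Big)dx
= \int_t^\infty \Big(1 - \frac tp\Big)|\R'(p)|\,dp
= \int_t^\infty (p - t)\,|\Q'(p)|\,dp = \int_t^\infty \Q.
\]
This is~\eqref{eq:tails}.
\end{proof}

\section{Second-Price Auction with Anonymous Reserve}
\label{sec:reserve}

This section proves Theorem~\ref{thm:ar}. We bound the revenue of the residual instance in terms of $\PP_1$ alone, and then show that $\ar \le 1$ imposes linear constraints on $\PP_1$.

\subsection{The Geometric Expectation Bound}

\framed{\begin{mainlemma}
\label{main:geometric}
For every quasi-regular instance and every $x > 0$,
\[
\opt_x \le x\exp\Big(\int_x^\infty \frac{P_1(p)}{p}\,dp\Big) = \exp\Big(\E\big[\ln\max\{x, b_{(1)}\}\big]\Big).
\]
In particular, $\opt \le \exp\big(\E[\ln b_{(1)}]\big)$.
\end{mainlemma}}

\begin{proof}
Let $A_i(t) = \int_t^\infty q_i(p)\,dp/p$ and $A(t) = \int_t^\infty P_1(p)\,dp/p$. The locally Lipschitz function $t\,e^{A_i(t)}$ has derivative $F_i e^{A_i}$ almost everywhere. Since $p\,q_i(p) \to \eta_i$, we have $t\,e^{A_i(t)} - t \to \eta_i$ as $t \to \infty$. The same reasoning applies to $A$, because $p\,P_1(p) \to \sum_i \eta_i$. Therefore
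\begin{equation}
\label{eq:antiderivative}
\eta_i + t + \int_t^\infty \big(1 - F_i e^{A_i}\big) = t\,e^{A_i(t)},
\qquad
\sum_i \eta_i + t + \int_t^\infty \Big(1 - e^{A}\prod_i F_i\Big) = t\,e^{A(t)}.
\end{equation}

For $t < v$ and a constant $w \in [0,\infty]$, we have $\exp\int_t^v \frac{w\,dp}{p(p+w)} = \frac{v(t+w)}{t(v+w)}$, read as $v/t$ if $w = \infty$. On $[t,v]$ the weight $w_i$ lies between $w_i(v)$ and $w_i(t)$, so
\begin{equation}
\label{eq:sandwich}
\frac{v\,(t + w_i(v))}{t\,(v + w_i(v))} \le e^{A_i(t) - A_i(v)} \le \frac{v\,(t + w_i(t))}{t\,(v + w_i(t))}.
\end{equation}
The upper bound gives $F_i(t)\,e^{A_i(t) - A_i(v)} \le v/(v + w_i(t)) \le F_i(v)$. So $F_i e^{A_i}$ is non-decreasing, and it tends to $1$. It is thus the left-continuous CDF of a random variable $Z_i \ge 0$. We take the $Z_i$ to be independent.

The lower bound in~\eqref{eq:sandwich} gives $t\,e^{A_i(t)} \ge t + (v-t)\,q_i(v)$ for all $v > t$. By~\eqref{eq:antiderivative}, this means $G_i(t) \le \eta_i + \E(Z_i - t)_+$. Lemma~\ref{lem:replace} now yields
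\[
\opt_x \le \sum_i \eta_i + x + \int_x^\infty \Big(1 - e^{\sum_i A_i}\prod_i F_i\Big).
\]
By the union bound, $\sum_i A_i \ge A$. So the right-hand side is at most $x\,e^{A(x)}$, again by~\eqref{eq:antiderivative}. The last claim follows by letting $x \to 0$.
\end{proof}

\subsection{A Lower Bound on Competition}

Scale the values so that $\ar = 1$. Then $\ap \le 1$, and Main Lemma~\ref{main:peel} applies. The next lemma says that the original instance has at least as much competition as two buyers would have, one with CDF $\frac{p}{p+1}$ and one holding the highest residual value.

\begin{lemma}
\label{lem:competition}
$P_2(p) \ge \PP_1(p)/(p+1)$ for all $p \ge \frac23$.
\end{lemma}

\begin{proof}
We may assume that $p$ is active. Let $\tau = 1/(p+1)$, and omit the argument $p$.

\paragraph{Case I (when $q_i \ge \tau$ for some $i$).}
Let $s = 1 - g_i$ and $f = \prod_{j \ne i}\FF_j \in [0,1]$. By Main Lemma~\ref{main:peel}.2,
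\[
P_2 \ge q_i\Big(1 - \prod_{j \ne i} F_j\Big) \ge q_i\big(1 - (1-\tau)^s f\big).
\]
We must show that this is at least $\tau\PP_1 = \tau\,(1 - \FF_i f)$. Both expressions are affine in $f$, so we check the endpoints. At $f = 0$ the claim is $q_i \ge \tau$. At $f = 1$, Main Lemma~\ref{main:peel}.3 gives $q_i\,(1 - (1-\tau)^s) \ge q_i\,s\tau \ge \tau\,\qq_i$.

\paragraph{Case II (when $q_i < \tau$ for all $i$).}
Let $\lambda_i = -\ln F_i$, $\lambda = \sum_i \lambda_i$ and $\ell = -\ln(1-\tau)$. Every $\lambda_i$ is less than $\ell$. By~\eqref{eq:product}, $e^{-(\lambda - \ell)} \le 1 - \PP_1$, and in particular $\lambda \ge \ell$. So $(\lambda_1,\dots,\lambda_n)$ is majorized by $(\ell, \lambda - \ell, 0, \dots, 0)$. By Karamata's inequality,
\[
1 - P_2 = e^{-\lambda}\Big(1 + \sum_i (e^{\lambda_i} - 1)\Big) \le e^{-\lambda}\big(e^{\ell} + e^{\lambda - \ell} - 1\big) = 1 - \tau\big(1 - e^{-(\lambda-\ell)}\big) \le 1 - \tau\PP_1. \qedhere
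\]
\end{proof}

\subsection{Upper-Bound Analysis of Theorem~\ref{thm:ar}}

For all $p \ge \frac23$, we claim that
\[
p\Big(1 - \frac{p}{p+1}\big(1 - \PP_1(p)\big)\Big) + \int_p^\infty \frac{\PP_1(t)}{t+1}\,dt \le 1.
\]
If $p$ is active, the left-hand side is at most $\ar(p)$, by~\eqref{eq:product} and Lemma~\ref{lem:competition}. Otherwise it equals $\frac{p}{p+1}$. In terms of $y = 1/p$ and $\rho(y) \eqdef \PP_1(1/y)/y$, the claim reads
\begin{equation}
\label{eq:lp}
\frac{\rho(y)}{1+y} + \int_0^y \frac{\rho(z)}{1+z}\,dz \le \frac{y}{1+y} \qquad \forall y \in (0,\tfrac32].
\end{equation}
Next, combine~\eqref{eq:peeled} with Main Lemma~\ref{main:geometric} for the residual instance, at $x = \frac23$:
\begin{equation}
\label{eq:objective}
\opt \le 1 + \frac23\exp\Big(\int_0^{3/2}\rho(z)\,dz\Big).
\end{equation}

It remains to bound $\int_0^{3/2}\rho$ subject to~\eqref{eq:lp}. We use the dual multiplier
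\[
m(y) \eqdef \big(e^{y - y_0} - 1\big)_+, \qquad\text{where } y_0 \eqdef \tfrac32 - \ln\tfrac72 \approx 0.2472.
\]
For $z \in [y_0,\frac32]$, direct integration gives $m(z) + \int_z^{3/2} m = 1 + z$. For $z < y_0$, the same expression equals $1 + y_0 > 1 + z$. Hence, by exchanging the order of integration,
\[
\int_0^{3/2}\rho(z)\,dz \le \int_0^{3/2} m(y)\Big(\frac{\rho(y)}{1+y} + \int_0^y \frac{\rho(z)}{1+z}\,dz\Big)dy
\overset{\eqref{eq:lp}}{\le} \int_0^{3/2}\frac{y\,m(y)}{1+y}\,dy < 0.6504.
\]
The last step is Fact~\ref{fact:numeric} in Appendix~\ref{app:facts}. By~\eqref{eq:objective}, $\opt \le 1 + \frac23 e^{0.6504} < 2.278$. This proves Theorem~\ref{thm:ar}. \qed

\section{Bayesian Unit-Demand Mechanism Design}
\label{sec:ud}

We now read $b = (b_1,\dots,b_n)$ as one buyer's values for $n$ items. A mechanism gives item $i$ with probability $\alpha_i(b)$, where $\sum_i \alpha_i(b) \le 1$, and charges $\pi(b)$. It must be truthful and individually rational. Equivalently, it offers a menu of lotteries, and the seller may break the buyer's ties. Following~\cite{JLQTX19}, we write $\bmumd$, $\bupp$ and $\upm$ for the optimal revenues of all mechanisms, item pricings and uniform prices, respectively.

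Clearly $\upm = \ap$. Chawla, Hartline and Kleinberg~\cite{CHK07} proved that $\bupp \le \opt$ for independent values, where $\opt$ refers to the single-item instance with the same distributions. So the upper bound in Theorem~\ref{thm:ud}.1 follows from Theorem~\ref{thm:ap}. The matching lower bound, with regular values, is~\cite[Theorem~2]{JLQTX19}.

\subsection{Upper-Bound Analysis of Theorem~\ref{thm:ud}}

The next lemma is the benchmark of~\cite{CMS15,CDW16}, with a floor at $1$. We include a proof. Let $M_i \eqdef \max\{1, \max_{j \ne i} b_j\}$.

\begin{lemma}
\label{lem:benchmark}
$\bmumd \le \E\max\{1, b_{(2)}\} + \sum_i \E[G_i(M_i)]$.
\end{lemma}

\begin{proof}
Truthfulness makes $\alpha_i(\cdot,b_{-i})$ non-decreasing, and makes it the derivative of the buyer's utility in $b_i$. Define $e_i(b) = 0$ if $b_i < M_i$, and otherwise
\[
e_i(b) = \alpha_i(b)\,(b_i - M_i) - \int_{M_i}^{b_i}\alpha_i(z,b_{-i})\,dz \ge 0.
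\]
Let $i$ be an item of highest value, so that $M_i = \max\{1,b_{(2)}\}$. If $b_i < M_i$, then $\pi(b) \le M_i$. Otherwise, the buyer's utility is at least the integral above, and his value for the lottery is at most $\alpha_i(b)\,b_i + (1 - \alpha_i(b))\,M_i$. In both cases $\pi(b) \le \max\{1,b_{(2)}\} + \sum_j e_j(b)$.

Now fix any $i$ and $b_{-i}$. For $\theta \in (0,1)$, let $p_\theta = \inf\{z \ge M_i : \alpha_i(z,b_{-i}) > \theta\}$. If $b_i \ge M_i$, then $e_i(b) = \int_0^{\alpha_i(b)}(p_\theta - M_i)\,d\theta$, and $p_\theta \le b_i$ throughout the range of integration. So the expectation of $e_i$ over $b_i$ is at most $\int_{\{\theta:\, p_\theta < \infty\}}(p_\theta - M_i)\,q_i(p_\theta)\,d\theta \le G_i(M_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ud}.2]
Scale so that $\upm = \ap = 1$. By Main Lemma~\ref{main:peel}.1, $G_i(M_i) \le g_i + \int_{M_i}^\infty (1 - \DD_i)$. So Lemma~\ref{lem:benchmark} gives
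\[
\bmumd \le 2 + \int_1^\infty \Big(P_2 + \sum_i (1 - \DD_i)\prod_{j \ne i} F_j\Big).
\]
Fix $t > 1$, and let $\lambda = -\sum_i \ln F_i(t)$ and $\lambda^* = -\ln(1 - 1/t)$. Since $\DD_i \ge \FF_i \ge F_i$ and $\ap \le 1$, we have $\Lambda \le \lambda \le \lambda^*$. Using $z - 1 \ge \ln z$, the integrand at $t$ is
\[
1 - e^{-\lambda}\Big(1 + \sum_i \Big(\frac{\DD_i}{F_i} - 1\Big)\Big) \le 1 - e^{-\lambda}(1 + \lambda - \Lambda) \le 1 - e^{-\lambda^*}(1 + \lambda^* - \Lambda).
\]
The last step holds because the middle expression has derivative $e^{-\lambda}(\lambda - \Lambda) \ge 0$ in $\lambda$. Main Lemma~\ref{main:major} with $a(t) = 1 - 1/t$ now gives
\[
\bmumd \le 2 + \int_1^\infty \Big(\frac1t + \Big(1 - \frac1t\Big)\ln\Big(1 - \frac1t\Big)\Big)dt + \int_1^\infty \Big(1 - \frac1t\Big)\Q(t)\,dt.
\]
The first integrand is $\sum_{k \ge 2}\frac{t^{-k}}{k(k-1)}$, so the first integral is $\sum_{k \ge 2}\frac{1}{k(k-1)^2} = \zeta(2) - 1$. Since $\Q(t) = \sum_{k \ge 1}\frac{2k-1}{2k^2}\,t^{-2k}$, the second integral is $\sum_{k \ge 1}\frac1{4k^3} = \frac14\zeta(3)$.
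\end{proof}

\subsection{Lower-Bound Analysis of Theorem~\ref{thm:ud}}

We use Example~\ref{ex:lower}, which is regular and has $\upm \le 1$. The idea is to mix a $\delta$-fraction of item $0$ into each expensive item. This loses $O(\delta)$ in revenue, while the heavy tail of $b_0$ brings in new sales worth $\Omega(\delta\ln\frac1\delta)$.

\begin{proof}[Proof of Theorem~\ref{thm:ud}.3]
Fix $\delta \in (0,1)$. Offer the following option for each $j \ge 1$, and break ties toward the higher price:
\begin{itemize}
\item if $v_j < 2$, item $j$ at price $v_j$;
\item if $v_j \ge 2$, the lottery that gives item $j$ with probability $1-\delta$ and item $0$ with probability $\delta$, at price $(1-\delta)\,v_j$.
\end{itemize}
Options of the first kind have utility $b_j - v_j \le 0$. Lottery $j$ has utility $\delta b_0 - (1-\delta)(v_j - b_j) \le \delta b_0$. If $B \ge 2$, the lottery with $v_j = B$ maximizes utility. If $B < 2$, the buyer either takes a lottery or pays at least $B$. So he always pays at least $(1-\delta)B$.

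Let $J = \{j : 2 \le v_j \le 3\}$. Let $\mathcal{E}$ be the event that $B \le \frac32$ and $v_j - b_j < \delta b_0$ for some $j \in J$. On $\mathcal{E}$ some lottery has positive utility, so the buyer pays at least $2(1-\delta) \ge (1-\delta)(B + \frac12)$.

Finally, also offer item $0$ at a price $H > v_1$. This never lowers the payment, and the buyer takes it whenever $(1-\delta)\,b_0 > H$. The extra revenue is at least $(H - v_1)\Pr\{(1-\delta)\,b_0 > H\}$, which tends to $1 - \delta$ as $H \to \infty$. Hence
\begin{equation}
\label{eq:lottery}
\bmumd \ge (1-\delta)\Big(1 + \E[B] + \tfrac12\Pr\{\mathcal{E}\}\Big).
\end{equation}

To bound $\Pr\{\mathcal{E}\}$, condition on $B \le \frac32$ and on $b_0 > 0$, and let $\gamma = \min\{1,\delta b_0\}$. The values $b_j$ for $j \in J$ remain independent, each conditioned on $b_j < v_j$. Since $\omega_j \le \R(2) < 1$,
\[
\Pr\{v_j - b_j < \gamma \mid b_j < v_j\} = 1 - \frac{F_j(v_j - \gamma)}{F_j(v_j)} = \frac{\omega_j\gamma}{v_j(v_j - \gamma + \omega_j)} \ge \frac{\omega_j\gamma}{12}.
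\]
Also $\sum_{j \in J}\omega_j \ge \R(2) - \R(3) > \frac15$. So $\mathcal{E}$ has conditional probability at least $1 - e^{-\gamma/60} \ge \gamma/120$. Moreover, $\E[\gamma] = \delta\ln(1 + 1/\delta)$ and $\Pr\{B \le \frac32\} \to e^{-\Q(3/2)}$. By~\eqref{eq:lower} and~\eqref{eq:lottery},
\[
\liminf_{N\to\infty}\ \bmumd \ge (1-\delta)\Big(\CC + \frac{e^{-\Q(3/2)}}{240}\,\delta\ln\Big(1 + \frac1\delta\Big)\Big).
\]
The right-hand side exceeds $\CC$ when $\delta$ is small enough.
\end{proof}

\appendix

\section{Mathematical Facts}
\label{app:facts}

\begin{proof}[Proof of Fact~\ref{fact:RQ}]
For $p > 1$,
\[
\R(p) = \sum_{k \ge 1}\frac{p^{1-2k}}{k}, \qquad
\Q(p) = \sum_{k \ge 1}\frac{2k-1}{2k^2}\,p^{-2k}, \qquad
-\R'(p) = -p\,\Q'(p) = \sum_{k \ge 1}\frac{2k-1}{k}\,p^{-2k}.
\]
These series give the monotonicity, the limits, and $\int_1^\infty \Q = \pi^2/12$. The last series is at most $\sum_{j \ge 2}(j-1)\,p^{-j} = (p-1)^{-2}$.
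\end{proof}

\begin{fact}
\label{fact:power}
Let $g \in [0,1]$, $s = 1 - g$ and $y \in (0,2]$. Then $(1+y)^g \le 1 + gy/(1 + sy^2/8)$.
\end{fact}

\begin{proof}
By Jensen's inequality for $z \mapsto z^s$, and the standard bound $\ln(1+y) \le y/\sqrt{1+y}$,
\[
(1+y)^g - 1 = g\int_0^y (1+u)^{-s}\,du \le gy\Big(\frac{\ln(1+y)}{y}\Big)^s \le gy\,(1+y)^{-s/2}.
\]
The function $\ln(1+y) - y^2/4$ is concave and is non-negative at $y = 0$ and $y = 2$. Hence $(1+y)^{s/2} \ge 1 + \frac s2\ln(1+y) \ge 1 + sy^2/8$.
\end{proof}

\begin{fact}
\label{fact:numeric}
For $y_0 = \frac32 - \ln\frac72$, we have $\int_{y_0}^{3/2}\frac{y}{1+y}\,(e^{y - y_0} - 1)\,dy < 0.6504$.
\end{fact}

\begin{proof}
Let $\sigma = y - 1$ and $\sigma_0 = y_0 - 1 = -0.7527629\ldots$. Then
\[
\frac{y}{1+y} = \frac12 + \frac\sigma4 - \frac{\sigma^2}8 + \frac{\sigma^3}{16} - \frac{\sigma^4}{16(2+\sigma)},
\]
and we may drop the last term. The moments $\mu_k = \int_{\sigma_0}^{1/2}\sigma^k(e^{\sigma - \sigma_0} - 1)\,d\sigma$ have the closed form
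\[
\mu_k = \Big[T_k(\sigma)\,e^{\sigma - \sigma_0} - \frac{\sigma^{k+1}}{k+1}\Big]_{\sigma_0}^{1/2},
\]
where $T_0 = 1$, $T_1 = \sigma - 1$, $T_2 = \sigma^2 - 2\sigma + 2$, $T_3 = \sigma^3 - 3\sigma^2 + 6\sigma - 6$, and $e^{1/2 - \sigma_0} = \frac72$. With errors below $10^{-5}$,
\[
\mu_0 \approx 1.24724, \qquad \mu_1 \approx 0.16109, \qquad \mu_2 \approx 0.11897, \qquad \mu_3 \approx 0.02024.
\]
So the integral is at most $\mu_0/2 + \mu_1/4 - \mu_2/8 + \mu_3/16 < 0.6504$.
\end{proof}

\end{document}
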